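# Quantifying EPR with unlimited copies: independent families of common-cause assemblages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einstein-Podolsky-Rosen (EPR) assemblages are ordered by convertibility under local operations and shared randomness (LOSR). Zjawin, Schmid, Hoban and Sainz found an infinite family of qubit assemblages, indexed by an angle, in which no single copy of one member converts exactly into another. We show that this survives unlimited copies, adaptive wirings and approximation. A set of members approximates another member if and only if its angles come arbitrarily close to the target angle, and we determine the optimal deficit up to a constant factor. The result extends to multipartite scenarios and tolerates noise. It comes from a constraint on the eigenvalue ratios of Bob's state that applies to resources of any finite dimension. A finite set of real assemblages reaches only finitely many members of the family, and a finite set of complex assemblages reaches only a discrete set. Complex measurements do help: with all projective measurements on a partially entangled pair of angle $\theta$, the reachable angles $\eta$ are exactly those with $\tan\eta=\tan^k\theta$ for a positive integer $k$.

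## 1 Introduction

In an EPR scenario, Alice measures her share of a composite system and updates her description of Bob's share. The resulting collection of ensembles is an *assemblage*, and its nonclassicality is known as 'steering' [2,3]. Zjawin et al. [1] treat assemblages as common-cause processes and compare them by LOSR convertibility. They give a semidefinite program that decides a conversion. They also prove that the pre-order contains infinite families of incomparable resources, in both bipartite and multipartite scenarios.

In this paper, we ask what remains of this structure when the parties may consume as many resources as they like and need only approximate one copy of the target.

### 1.1 From one copy to many

Single-copy incomparability says little about this question. Two partially entangled two-qubit states with different Schmidt coefficients are LOSR-incomparable [4]. Yet many copies of two generic such states suffice to approximate every bipartite pure state without communication [5,6].

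An assemblage gives Alice less control than a state. Bob may process his systems jointly, but Alice can only query her devices one at a time. We show that this restriction leaves a gap that no number of copies can close.

### 1.2 Comparison to prior work

The incomparability results of Ref. [1, Corollaries 8 and 12] concern one copy and zero error. So do the results on the absence of a 'steering bit' [7,8]. The many-copy results for states [5,6] allow joint operations on both sides, and hence cannot detect the restriction on Alice. Our bounds hold uniformly in the number of copies, including cases in which the underlying states are convertible. Section 4 gives a fuller comparison and credits the techniques we use.

### 1.3 Summary of main results

Let $\Sigma^\theta$ denote the members of the family of Ref. [1], recalled below.

1. The assemblages $\{\Sigma^\theta\}_{\theta\in\Theta}$ approximate $\Sigma^\eta$ if and only if $\eta$ lies in the closure of $\Theta$. The optimal deficit is of order $\operatorname{dist}(\eta,\Theta)^2$ (Corollary 8). Noisy versions of the family contain arbitrarily large independent sets (Corollary 9).
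2. Real resources of any dimension approximate $\Sigma^\eta$, for $\eta<\pi/4$, only if $\tan^2\eta$ is a limit of their single-copy eigenvalue ratios (Theorem 6).
3. An arbitrary finite set of resources approximates only a discrete set of the $\Sigma^\eta$ (Theorem 10). An analogous constraint holds for targets of every dimension (Theorem 11).
4. For a partially entangled pair with all projective measurements, we find the reachable members exactly (Theorem 12).

Section 2 treats the bipartite scenario and Section 3 the multipartite one. Section 4 discusses related work and derives a consequence for Bell scenarios.

## 2 The bipartite EPR scenario

We first define many-copy conversions and derive a constraint that all of them obey. We then introduce monotones and use them to study the pre-order.

### 2.1 Definition of the scenario

An assemblage $\Sigma=\{\sigma_{a|x}\}$ is a finite collection of positive semidefinite operators on a finite-dimensional space. Its *marginal* $\sum_a\sigma_{a|x}$ is a density matrix independent of $x$. We use the distance

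$$\|\Sigma-\Sigma'\|=\max_x\tfrac12\sum_a\|\sigma_{a|x}-\sigma'_{a|x}\|_1 .$$

Let $X,Y,Z$ be the Pauli matrices, and let $|\theta\rangle=\cos\theta|00\rangle+\sin\theta|11\rangle$ with $\theta\in(0,\pi/4]$. The assemblage $\Sigma^\theta$ arises when Alice measures $Z$ for $x=0$ and $X$ for $x=1$. Its noisy version $\Sigma^{\theta,p}$ has elements $p\,\sigma^\theta_{a|x}+(1-p)\mathbb I/4$.

### 2.2 LOSR transformations of many assemblages

**Definition 1 (Wiring).** Let $\mathsf R$ be a set of assemblages. In a *wiring* of $\mathsf R$, the parties hold any finite list $\Sigma^{(1)},\dots,\Sigma^{(n)}$ of its members, with repetitions allowed, and share a random variable $\lambda$. Given $x'$ and $\lambda$, Alice queries each device once and outputs $a'$. Her choice of the next device and its setting may depend on all earlier outcomes. Bob applies a channel $\mathcal E_\lambda$ to his $n$ systems.

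We write $\mathsf R\rightsquigarrow\Sigma'$ if outputs of wirings come arbitrarily close to $\Sigma'$. A set is *independent* if no member can be approximated in this way from the others.

For $n=1$, wirings are the LOSR operations of Ref. [1]. Alice's private randomness can be absorbed into $\lambda$. By Carathéodory's theorem, $\lambda$ may be taken to have finitely many values. The output is then

$$\sigma'_{a'|x'}=\sum_\lambda p(\lambda)\sum_{\mathbf a,\mathbf x}D(a',\mathbf x|\mathbf a,x',\lambda)\;\mathcal E_\lambda\Big(\bigotimes_{m=1}^n\sigma^{(m)}_{a_m|x_m}\Big). \tag{1}$$

Here $D=1$ if Alice, on receiving the answers $\mathbf a$, uses the settings $\mathbf x$ and outputs $a'$, and $D=0$ otherwise.

Summing over the answer to the last query replaces that factor by its marginal $\rho^{(m)}$. Repeating this step gives

$$\sum_{a',\mathbf a,\mathbf x}D(a',\mathbf x|\mathbf a,x',\lambda)\bigotimes_m\sigma^{(m)}_{a_m|x_m}=\bigotimes_m\rho^{(m)} . \tag{2}$$

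Our impossibility proofs use only Eqs. (1) and (2), with $D\ge0$.

**Definition 2 (Frequencies).** The set $\Omega(\mathsf R)$ consists of the numbers $\frac12\ln(r/r')$, where $r,r'$ are nonzero eigenvalues of the marginal of one member of $\mathsf R$. An assemblage is *real* if all its elements are real matrices in some orthonormal basis.

The assemblage $\Sigma^\theta$ is real. Its frequencies are $0$ and $\pm\omega_\theta$, where

$$\omega_\theta=\ln\cot\theta,\qquad\cosh\omega_\theta=1/\sin2\theta .$$

### 2.3 A constraint on every wiring

We represent a wiring by measurements on a pure state. Restrict each system to the support of its marginal and work in an eigenbasis of that marginal. For a real assemblage, choose this basis so that the elements stay real. Set

$$M^{(m)}_{a|x}=\big((\rho^{(m)})^{-1/2}\sigma^{(m)}_{a|x}(\rho^{(m)})^{-1/2}\big)^T.$$

Include $\lambda$ as a zeroth register, and write

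$$\rho=\operatorname{diag}(p)\otimes\bigotimes_m\rho^{(m)}=\sum_ir_i|i\rangle\langle i|,\qquad i=(i_0,\dots,i_n).$$

By Eq. (2), the operators

$$N_{a'|x'}=\sum_\lambda|\lambda\rangle\langle\lambda|\otimes\sum_{\mathbf a,\mathbf x}D(a',\mathbf x|\mathbf a,x',\lambda)\bigotimes_mM^{(m)}_{a_m|x_m} \tag{3}$$

form a POVM for each $x'$. Let $U$ be an isometric extension of the channel that reads $\lambda$ and applies $\mathcal E_\lambda$. The output (1) is what Bob holds when Alice measures these POVMs on

$$\Phi=(\mathbb I\otimes U)\sum_i\sqrt{r_i}\,|i\rangle|i\rangle .$$

We omit identity factors and write $\langle\cdot\rangle$ for expectation values in $\Phi$.

Assign to the matrix entry $(i,j)$ the frequency $\omega_{ij}=\frac12\ln(r_j/r_i)$. For an operator $V$ on Alice's side, define a norm and a measure on the real line by

$$\|V\|_\rho^2=\tfrac12\big(\|V\Phi\|^2+\|V^\dagger\Phi\|^2\big),\qquad
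\mu_V(I)=\sum_{i,j:\ \omega_{ij}\in I}\frac{r_i+r_j}{2}\,|V_{ij}|^2 .$$

The total mass of $\mu_V$ is $\|V\|_\rho^2$. Note that $(r_i+r_j)/2=\sqrt{r_ir_j}\cosh\omega_{ij}$.

An *observable of the wiring* is an operator $A=\sum_af(a)N_{a|x}$ with $f$ real and $|f|\le1$. Its entries vanish unless $i_0=j_0$. For the remaining entries,

$$\omega_{ij}=\sum_{m=1}^n\omega^{(m)}_{ij},\qquad \omega^{(m)}_{ij}=\tfrac12\ln\big(r^{(m)}_{j_m}/r^{(m)}_{i_m}\big)\in\Omega(\mathsf R),$$

where the $r^{(m)}_\cdot$ are the eigenvalues of $\rho^{(m)}$.

**Lemma 3.** Every observable $A$ of a wiring satisfies

$$\sum_{i,j}\sqrt{r_ir_j}\,|A_{ij}|^2\prod_{m=1}^n\cosh\omega^{(m)}_{ij}\le1. \tag{4}$$

If all members of $\mathsf R$ are real, then $A_{ij}$ is unchanged when $i_m$ and $j_m$ are exchanged, for any $m$.

*Proof.* Transpose the copies in a subset $S\subseteq\{1,\dots,n\}$. By Eq. (3), the $N_{a|x}$ remain a POVM, so $\|A^{T_S}\|\le1$. Hence

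$$1\ge\operatorname{tr}\big[\rho\,(A^{T_S})^2\big]=\sum_{i,j}p(i_0)\prod_{m\in S}r^{(m)}_{i_m}\prod_{m\notin S}r^{(m)}_{j_m}\;|A_{ij}|^2 .$$

Averaging over $S$ replaces each factor by $(r^{(m)}_{i_m}+r^{(m)}_{j_m})/2$, which gives Eq. (4). In the real case, each $M^{(m)}_{a|x}$ is symmetric, so $A^{T_S}=A$. ∎

### 2.4 Properties of the pre-order

#### 2.4.1 New EPR monotones

Fix $\eta\in(0,\pi/4]$, and set

$$\kappa=\cot\eta,\qquad Q_b=|b\rangle\langle b|,\qquad W=\kappa|0\rangle\langle1|+\kappa^{-1}|1\rangle\langle0| .$$

Applying $W$ to Bob's half of $|\eta\rangle$ has the same effect as applying $X$ to Alice's half.

**Definition 4 (Deficit).** For a qubit assemblage with two settings and two outcomes, let $\delta_\eta[\Sigma]=\sum_{a,x}\operatorname{tr}(F_{a|x}\sigma_{a|x})$, where

$$F_{a|0}=\kappa^2Q_{1-a},\qquad F_{a|1}=\big(\mathbb I-(-1)^aW\big)^\dagger\big(\mathbb I-(-1)^aW\big).$$

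The *deficit* $\Delta_\eta(\mathsf R)$ is the infimum of $\delta_\eta$ over the outputs of all wirings of $\mathsf R$.

A wiring of wirings is a wiring, so $-\Delta_\eta$ is a monotone under $\rightsquigarrow$. Like the monotones of Ref. [1], it is a yield construction.

Each $F_{a|x}$ is positive semidefinite of rank one. Thus $\delta_\eta=0$ forces $\sigma_{a|0}\propto Q_a$, and forces $\sigma_{a|1}$ to be supported on $\cos\eta|0\rangle+(-1)^a\sin\eta|1\rangle$. Equality of the two marginals then gives $\Sigma=\Sigma^\eta$. By compactness, $\Delta_\eta(\mathsf R)=0$ if and only if $\mathsf R\rightsquigarrow\Sigma^\eta$.

Using $\|F_{a|0}\|=\kappa^2$ and $\|F_{a|1}\|\le4\kappa^2$ for the first relation, and direct substitution for the second, we have

$$\delta_\eta[\Sigma]\le5\kappa^2\|\Sigma-\Sigma^\eta\|,\qquad
\delta_\eta[\Sigma^\theta]=\frac{4\sin^2(\theta-\eta)}{\sin^22\eta}. \tag{5}$$

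A lower bound on the deficit is therefore also a lower bound on the distance to the target.

The next lemma, proved in Appendix A, says that a good approximation forces Alice's second observable to have frequencies close to $\pm\omega_\eta$. Let $I_h=\{\omega:\ \big||\omega|-\omega_\eta\big|<h\}$.

**Lemma 5.** Suppose the output of a wiring has $\delta_\eta=\delta$, and let $A=N_{0|1}-N_{1|1}$. For every $h>0$,

$$\mu_A(I_h)\ge1-\frac{46\,\delta}{\sin^22\eta\,\tanh^2h}.$$

#### 2.4.2 Real resources

**Theorem 6.** Let $\mathsf R$ be any set of real assemblages, and let $\eta<\pi/4$. With $h=\min\{1,\ \omega_\eta/4,\ \operatorname{dist}(\omega_\eta,\Omega(\mathsf R))\}$,

$$\Delta_\eta(\mathsf R)\ge\frac{\sin^32\eta\,\tanh^2h}{276}.$$

*Proof.* Assume $h>0$ and take $A$ as in Lemma 5. Group its nonzero entries into orbits under the exchanges $i_m\leftrightarrow j_m$. By Lemma 3, $\sqrt{r_ir_j}|A_{ij}|^2$ is constant on each orbit. The frequency of a uniformly chosen entry of an orbit is distributed as

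$$\xi=\sum_m\pm w_m,$$

with independent uniform signs and fixed nonnegative $w_m\in\Omega(\mathsf R)$. We claim that $\Pr(\xi\in I_h)\le3/5$.

*First case: every $w_m\le\omega_\eta/2$.* Then

$$\mathbb E\cos(\pi\xi/\omega_\eta)=\prod_m\cos(\pi w_m/\omega_\eta)\ge0.$$

On $I_h$, the cosine on the left is at most $-1/\sqrt2$. Hence $\Pr(\xi\in I_h)\le2-\sqrt2<3/5$.

*Second case: some $w_m>\omega_\eta/2$.* Fix all the other signs. The two possible values of $\xi$ differ by $2w_m>2h$, so they cannot lie in the same component of $I_h$. If they lay in different components, we would have $|w_m-\omega_\eta|<h$, contrary to the choice of $h$. Hence $\Pr(\xi\in I_h)\le1/2$.

The measure $\mu_A$ weights the entries of an orbit by $\cosh\xi$. This weight is at least $1$ everywhere and at most $e\cosh\omega_\eta$ on $I_h$. The fraction of each orbit's mass outside $I_h$ is therefore at least

$$\frac{2}{2+3e\cosh\omega_\eta}\ge\frac{\sin2\eta}{6}.$$

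The total mass is at most one, so $\mu_A(I_h)\le1-\frac16\sin2\eta$. Lemma 5 now gives the claim. ∎

Every positive single-copy frequency can be reached with real measurements. Let $r_i>r_j>0$ be eigenvalues of a marginal. Alice measures every copy either in the eigenbasis, or in the basis where $|i\rangle,|j\rangle$ are replaced by $(|i\rangle\pm|j\rangle)/\sqrt2$. Both parties use the first copy found in the span of $|i\rangle,|j\rangle$. This gives $\Sigma^\eta$ with $\tan^2\eta=r_j/r_i$, except with probability $(1-r_i-r_j)^n$.

The target $\eta=\pi/4$ has frequency zero and needs a separate argument, given in Appendix B.

**Proposition 7.** Suppose that no marginal in $\mathsf R$ has a repeated nonzero eigenvalue, and that every nonzero frequency has modulus at least $g>0$. Then

$$\Delta_{\pi/4}(\mathsf R)\ge\tfrac1{25}\big(1-1/\cosh g\big).$$

**Corollary 8.** For each $\eta\in(0,\pi/4]$ there is $C_\eta>0$ such that, for every nonempty $\Theta\subseteq(0,\pi/4]$,

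$$C_\eta\operatorname{dist}(\eta,\Theta)^2\ \le\ \Delta_\eta\big(\{\Sigma^\theta\}_{\theta\in\Theta}\big)\ \le\ \frac{4\operatorname{dist}(\eta,\Theta)^2}{\sin^22\eta}.$$

In particular, $\{\Sigma^\theta\}_{\theta\in\Theta}\rightsquigarrow\Sigma^\eta$ if and only if $\eta\in\overline\Theta$.

*Proof.* The upper bound is Eq. (5). For $\eta<\pi/4$, use Theorem 6. Since $|d\omega_\theta/d\theta|\ge2$, we have $h\ge\min\{1,\omega_\eta/4,2\operatorname{dist}(\eta,\Theta)\}$. For $\eta=\pi/4$, use Proposition 7 with $\theta=\sup\Theta$ and

$$1-1/\cosh\omega_\theta=2\sin^2(\pi/4-\theta).\qquad∎$$

Unlimited copies of all the $\Sigma^\theta$ with $\theta\in\Theta$ thus beat the best single copy, used without any processing, by at most a constant factor. Because the gap is quantitative, it survives noise.

**Corollary 9.** There is a constant $C>0$ such that, for every $p<1$, the family $\{\Sigma^{\theta,p}\}_\theta$ contains an independent set of at least $\lfloor C(1-p)^{-1/2}\rfloor$ members. There is also an infinite independent set of assemblages whose elements all have full rank.

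*Proof.* Take all angles in $[\pi/12,\pi/6]$. There the constant $C_\eta$ supplied by Theorem 6 is bounded below, and $\delta_\eta[\Sigma^{\eta,p}]=O(1-p)$ uniformly. Each $\Sigma^{\theta,p'}$ can be obtained freely from $\Sigma^\theta$. So if noisy members with angles in $\Theta$ approximate $\Sigma^{\eta,p}$, then

$$\operatorname{dist}(\eta,\Theta)^2\le K(1-p)$$

for an absolute constant $K\ge1$. For the first claim, take a grid of angles with spacing $2\sqrt{K(1-p)}$. For the second, take $\theta_j=\frac{\pi}{12}(1+2^{-j})$ and $1-p_j=4^{-j}/(100K)$ for $j\ge1$. ∎

#### 2.4.3 Arbitrary resources

Without the reality assumption, frequencies from different copies can add up. Equation (4) limits how many can do so. Define the *cost*

$$c(\omega)=\inf\Big\{\prod_m\cosh w_m:\ w_m\in\Omega(\mathsf R),\ \sum_mw_m=\omega\Big\},$$

with $c(\omega)=\infty$ if no such finite sum exists. Equation (4) implies

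$$\int\frac{c(\omega)}{\cosh\omega}\,d\mu_A(\omega)\le1. \tag{6}$$

If $\Omega(\mathsf R)$ is finite, a bound on the product also bounds the number of nonzero terms. Every set $\{\omega:c(\omega)\le K\}$ is then finite.

**Theorem 10.** Let $\Omega(\mathsf R)$ be finite, as it is for every finite $\mathsf R$. For $\gamma>1$, let $h$ be the distance from $\omega_\eta$ to $\Omega_\gamma=\{\omega:c(\omega)<\gamma\cosh\omega\}$. Then

$$\Delta_\eta(\mathsf R)\ge\Big(1-\frac1\gamma\Big)\frac{\sin^22\eta\,\tanh^2h}{46}.$$

Consequently, $\mathsf R\rightsquigarrow\Sigma^\eta$ only if $c(\omega_\eta)\le\cosh\omega_\eta$. This holds for only finitely many $\eta$ in any interval $[\eta_0,\pi/4]$ with $\eta_0>0$.

*Proof.* The set $\Omega_\gamma$ is symmetric, so it does not meet $I_h$. Equation (6) gives $\mu_A(I_h)\le1/\gamma$, and Lemma 5 gives the bound.

The set $\Omega_\gamma$ has finitely many points in each bounded interval. If $c(\omega_\eta)>\cosh\omega_\eta$, choose $\gamma>1$ with $\omega_\eta\notin\Omega_\gamma$; then $h>0$. Finally, all the remaining $\omega_\eta$ lie in $\Omega_2$. ∎

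So even the smallest EPR scenario is not generated by finitely many resources, however large their dimensions. The same constraint applies to larger targets, as we prove in Appendix C.

**Theorem 11.** Let $\Omega(\mathsf R)$ be finite. Let $\Sigma'$ be prepared from $\sum_{k=1}^d\sqrt{s_k}|kk\rangle$, with all $s_k>0$, by projective measurements $\{\Pi_{a|x}\}$ that have no common nontrivial invariant subspace. Put $\nu_{kl}=\frac12\ln(s_l/s_k)$.

If $\mathsf R\rightsquigarrow\Sigma'$, then every $F=\sum_af(a)\Pi_{a|x}$ with $f$ real and $|f|\le1$ satisfies

$$\sum_{k,l:\ F_{kl}\ne0}\sqrt{s_ks_l}\,|F_{kl}|^2\,c(\nu_{kl})\le1.$$

In particular, every $\nu_{kl}$ is a finite sum of elements of $\Omega(\mathsf R)$. Such targets therefore have only countably many possible Schmidt vectors.

For a partially entangled pair, these necessary conditions are also sufficient.

**Theorem 12.** Let $\theta<\pi/4$, and let $\mathsf R_\theta$ be the set of all assemblages prepared from $|\theta\rangle$ by projective qubit measurements. Then

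$$\mathsf R_\theta\rightsquigarrow\Sigma^\eta\quad\Longleftrightarrow\quad\tan\eta=\tan^k\theta\ \text{ for some integer }k\ge1 .$$

For $k=2$, the single assemblage with measurements $X,Y,Z$ suffices, and $2\ell$ copies give an error of at most $2^{-\ell/2}$.

*Proof.* Theorem 10 requires $\omega_\eta$ to be an integer multiple of $\omega_\theta$, and Proposition 7 excludes the multiple zero. Appendix D constructs wirings for every $k\ge1$. ∎

By Theorem 6, real measurements on $|\theta\rangle$ reach only $k=1$. Adding the measurement $Y$ thus enables a conversion that no collection of real measurements can achieve.

## 3 The multipartite EPR scenario

### 3.1 Definition of the scenario and its transformations

Consider $N-1$ Alices and one Bob. The labels $a$ and $x$ are now tuples. We require only positivity, normalisation and no-signalling: summing over one Alice's outcome removes the dependence on her setting. Post-quantum assemblages are therefore included.

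In a wiring, each Alice queries her own devices in her own adaptive order. The output still has the form (1). To obtain Eq. (2), sum over one Alice's answers from her last query to her first, using no-signalling at each step. Then do the same for each of the other Alices. The bounds of Section 2 consequently apply to multipartite resources.

### 3.2 Properties of the pre-order

Let $\Sigma_N^\theta$ be the multipartite family of Ref. [1]. It is prepared from $\cos\theta|0\rangle^{\otimes N}+\sin\theta|1\rangle^{\otimes N}$, with each Alice measuring $Z$ or $X$.

**Corollary 13.** For every $N$, $\{\Sigma_N^\theta\}_{\theta\in\Theta}\rightsquigarrow\Sigma_N^\eta$ if and only if $\eta\in\overline\Theta$. Moreover, any finite set of no-signalling $N$-partite assemblages approximates $\Sigma_N^\eta$ for only finitely many $\eta$ in each interval $[\eta_0,\pi/4]$ with $\eta_0>0$.

*Proof.* Give all Alices the same setting. Output the first Alice's result if it is $Z$, and the parity of all results if it is $X$. This maps $\Sigma_N^\eta$ to $\Sigma^\eta$ and does not increase distances. Applied after a wiring, it preserves Eqs. (1) and (2).

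The assemblage $\Sigma_N^\theta$ is real and has the same marginal as $\Sigma^\theta$. Theorem 6 and Proposition 7 therefore give the 'only if' direction, and continuity in $\theta$ gives the converse. The second claim follows from Theorem 10. ∎

## 4 Related work

### 4.1 Other conversions of assemblages

The LOSR theory of Ref. [1] extends to channel assemblages [9] and belongs to a type-independent framework [10]. Allowing local filters or communication from Bob changes the order [7,11]. For example, $\Sigma^{\pi/4}$ then converts into every $\Sigma^\theta$ [1], and distillation from many copies becomes possible [12]. Corollary 8 shows that unlimited copies cannot replace that communication.

Several of our tools are established. The functional $\delta_\eta$ is a tilted EPR inequality in the spirit of one-sided self-testing [13,14]. Moving operators from one side of a state to the other is a standard self-testing step [14,15]. Bounding restricted measurements through partial transposes is familiar from data hiding [16]. The protocols of Appendix D draw on von Neumann's pairing trick [17] and on the semiclassical Fourier transform [18].

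### 4.2 Many copies of a state

Our frequencies are, up to a factor of two, the logarithms of the modular spectrum [19]. Van Luijk et al. [5] showed that the associated classification of von Neumann algebras governs embezzlement without communication. Ref. [6] orders pure states in the many-copy regime by the inclusion of groups attached to their Schmidt vectors. The use of eigenvalue ratios as a many-copy invariant is thus not new.

For states, what matters is the *closure* of the group generated by the frequencies. This already excludes $\omega_\eta\notin\omega_\theta\mathbb Z$ for a single resource $|\theta\rangle$. It excludes nothing once two incommensurate frequencies are available. For assemblages, Theorems 10 and 11 show that the group itself is an obstruction, without taking its closure. Theorem 6 rules out even the integer multiples.

### 4.3 Wirings of Bell boxes

Beigi and Gohari [20] proved that maximal correlation is monotone under wirings of boxes. It cannot separate the $\Sigma^\theta$, since each contains a perfectly correlated bit. No finite set of boxes simulates all no-signalling boxes exactly [21], whereas Popescu-Rohrlich boxes do so approximately [22].

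Our results also constrain wirings of quantum boxes. Let $P^\eta$ be the optimal tilted CHSH box. It is obtained from $\Sigma^\eta$ when Bob measures $\cos\varphi\,Z\pm\sin\varphi\,X$, with $\tan\varphi=\sin2\eta$.

**Corollary 14.** Consider finitely many bipartite quantum boxes, realised by pure states of Schmidt ranks $d_1,\dots,d_t$. Their wirings with shared randomness approximate $P^\eta$ for at most $1+\sum_j\binom{d_j}{2}$ values of $\eta$.

*Proof.* We use the standard real simulation [23]. Write each state in its Schmidt basis and add a pair $(|00\rangle+|11\rangle)/\sqrt2$. With $y_\pm=(\mathbb I\pm Y)/2$, replace each effect $M$ of Alice by $M\otimes y_++\overline M\otimes y_-$. Replace each effect $M'$ of Bob by $M'\otimes y_-+\overline{M'}\otimes y_+$. This preserves the box and the frequencies, and makes the assemblage real.

Bamps and Pironio [15] prove the following. If a strategy is within $\epsilon$ of the optimal tilted CHSH value, local isometries map its state, and the action of its observables on that state, to within $O(\sqrt\epsilon)$ of the ideal ones tensored with an auxiliary state. In particular, Bob has a channel that brings his assemblage within $O(\sqrt\epsilon)$ of $\Sigma^\eta$.

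Hence, if wirings of the boxes approximate $P^\eta$, wirings of the real assemblages approximate $\Sigma^\eta$. By Theorem 6, either $\eta=\pi/4$ or $\omega_\eta$ is one of their positive frequencies. ∎

## 5 Conclusions and outlook

We have shown that the incomparable families of Ref. [1] remain incomparable under unlimited copies, adaptive wirings and vanishing error. The obstruction is that Alice's observables remain bounded under partial transposition of any of the copies. This restricts the eigenvalue ratios that a wiring can produce, for resources of any finite dimension and any number of Alices.

Two questions remain open. We have not shown that the condition $c(\omega_\eta)\le\cosh\omega_\eta$ is sufficient when several frequencies and all measurements are available. Our method also says little about which measurements can be simulated on a maximally entangled target, where all frequencies vanish.

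## References

1. B. Zjawin, D. Schmid, M. J. Hoban and A. B. Sainz, *Quantifying EPR: the resource theory of nonclassicality of common-cause assemblages*, arXiv:2111.10244.
2. H. M. Wiseman, S. J. Jones and A. C. Doherty, Phys. Rev. Lett. 98, 140402 (2007).
3. R. Uola, A. C. S. Costa, H. C. Nguyen and O. Gühne, *Quantum steering*, arXiv:1903.06663.
4. D. Schmid, T. C. Fraser, R. Kunjwal, A. B. Sainz, E. Wolfe and R. W. Spekkens, arXiv:2004.09194.
5. L. van Luijk, A. Stottmeister, R. F. Werner and H. Wilming, arXiv:2401.07299 and arXiv:2409.17739.
6. *Entanglement entropy is not all you need: asymptotic conversion without communication*, arXiv:2612.36987.
7. R. Gallego and L. Aolita, *The resource theory of steering*, arXiv:1409.5804.
8. M. M. Taddei et al., *Exposure of subtle multipartite quantum nonlocality*, arXiv:1910.12884.
9. B. Zjawin, D. Schmid, M. J. Hoban and A. B. Sainz, arXiv:2209.10177.
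10. D. Schmid, D. Rosset and F. Buscemi, Quantum 4, 262 (2020).
11. H.-Y. Ku et al., arXiv:2201.07691; C.-Y. Hsieh, H.-Y. Ku and C. Budroni, arXiv:2309.06191.
12. R. V. Nery et al., *Distillation of quantum steering*, arXiv:1906.00991.
13. I. Šupić and M. J. Hoban, New J. Phys. 18, 075006 (2016); S. Goswami et al., arXiv:1803.03213.
14. S. Sarkar et al., arXiv:2110.15176.
15. C. Bamps and S. Pironio, arXiv:1504.06960.
16. D. P. DiVincenzo, D. W. Leung and B. M. Terhal, IEEE Trans. Inf. Theory 48, 580 (2002).
17. J. von Neumann, *Various techniques used in connection with random digits*, NBS Appl. Math. Ser. 12, 36 (1951).
18. R. B. Griffiths and C.-S. Niu, Phys. Rev. Lett. 76, 3228 (1996).
19. A. Connes, *Une classification des facteurs de type III*, Ann. Sci. École Norm. Sup. 6, 133 (1973).
20. S. Beigi and A. Gohari, *Monotone measures for non-local correlations*, arXiv:1409.3665.
21. F. Dupuis, N. Gisin, A. Hassidim, A. A. Méthot and H. Pilpel, arXiv:quant-ph/0701142.
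22. M. Forster and S. Wolf, Phys. Rev. A 84, 042112 (2011).
23. K. F. Pál and T. Vértesi, Phys. Rev. A 77, 042105 (2008); M. McKague, M. Mosca and N. Gisin, Phys. Rev. Lett. 102, 020505 (2009).

## Appendix A: Proof of Lemma 5

We first show that an operator which Bob can imitate, together with its adjoint, has a nearly definite frequency.

**Lemma 15.** Let $V$ act on Alice's side and $B$ on Bob's output. Let $\nu$ be real and $\kappa=e^\nu$. Suppose that

$$\|(V-\kappa B)\Phi\|\le\epsilon_1,\qquad\|(V^\dagger-\kappa^{-1}B^\dagger)\Phi\|\le\epsilon_2.$$

Then

$$\int\tanh^2(\omega-\nu)\,d\mu_V(\omega)\le\tfrac12\cosh^2\nu\;(\epsilon_1^2+\epsilon_2^2).$$

*Proof.* Apply the contraction $\mathbb I\otimes U^\dagger$ to both vectors, and put $\tilde B=U^\dagger BU$. Define

$$u_{ij}=\sqrt{r_j}\,V_{ij}-\kappa\sqrt{r_i}\,\tilde B_{ji},\qquad v_{ij}=\sqrt{r_i}\,V_{ij}-\kappa^{-1}\sqrt{r_j}\,\tilde B_{ji}.$$

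Then $u_{ij}$ is the coefficient of $|i\rangle|j\rangle$ in the first vector, and $\overline{v_{ij}}$ is the coefficient of $|j\rangle|i\rangle$ in the second. So $\sum|u_{ij}|^2\le\epsilon_1^2$ and $\sum|v_{ij}|^2\le\epsilon_2^2$. Eliminating $\tilde B$ gives

$$(\kappa^{-1}r_j-\kappa r_i)V_{ij}=\kappa^{-1}\sqrt{r_j}\,u_{ij}-\kappa\sqrt{r_i}\,v_{ij}.$$

With $t=\kappa^{-1}r_j+\kappa r_i$, the left side is $t\tanh(\omega_{ij}-\nu)V_{ij}$. By Cauchy–Schwarz,

$$t^2\tanh^2(\omega_{ij}-\nu)|V_{ij}|^2\le(\kappa^{-2}r_j+\kappa^2r_i)\big(|u_{ij}|^2+|v_{ij}|^2\big).$$

Since $t^2\ge4r_ir_j$, we also have

$$(r_i+r_j)(\kappa^{-2}r_j+\kappa^2r_i)=t^2+4r_ir_j\sinh^2\nu\le t^2\cosh^2\nu .$$

Multiply the Cauchy–Schwarz bound by $(r_i+r_j)/(2t^2)$ and sum over $i,j$. ∎

*Proof of Lemma 5.* Let $P=N_{1|0}$, and put

$$\alpha=\|(P-Q_1)\Phi\|,\qquad\beta=\|(A-W)\Phi\|.$$

Since $P^2\le P$, we have $\alpha^2\le\langle PQ_0+(\mathbb I-P)Q_1\rangle$. So the $x=0$ part of $\delta$ is at least $\kappa^2\alpha^2$. The $x=1$ part equals

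$$1+\langle W^\dagger W\rangle-\langle A(W+W^\dagger)\rangle=\beta^2+1-\|A\Phi\|^2.$$

As $\|A\Phi\|\le1$, it follows that

$$\kappa^2\alpha^2+\beta^2\le\delta,\qquad\|A\|_\rho^2\ge1-\delta .$$

Take $V=PA$ and $B=|0\rangle\langle1|$, so that $\kappa B=WQ_1$ and $\kappa^{-1}B^\dagger=Q_1W$. Operators on different sides commute, and hence

$$V-\kappa B=P(A-W)+W(P-Q_1),\qquad V^\dagger-\kappa^{-1}B^\dagger=A(P-Q_1)+Q_1(A-W).$$

Since $\|W\|=\kappa\ge1$, Lemma 15 applies with $\nu=\omega_\eta$ and $\epsilon_1=\epsilon_2=\sqrt{2\delta}\ge\kappa\alpha+\beta$. Moreover, $W=\kappa B+\kappa^{-1}B^\dagger$. The Hermitian operator $R=A-V-V^\dagger$ therefore satisfies

$$\|R\|_\rho=\|R\Phi\|\le\beta+\epsilon_1+\epsilon_2\le(1+2\sqrt2)\sqrt\delta.$$

Let $g(\omega)=\big|\tanh(|\omega|-\omega_\eta)\big|$. This function is even and is bounded by $|\tanh(\omega-\omega_\eta)|\le1$. The map $V\mapsto(\int g^2d\mu_V)^{1/2}$ is a seminorm that is invariant under adjoints. Thus

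$$\Big(\int g^2d\mu_A\Big)^{1/2}\le(1+2\sqrt2)\sqrt\delta+2\sqrt2\cosh\omega_\eta\sqrt\delta\le\sqrt{45\,\delta}\,\cosh\omega_\eta .$$

Outside $I_h$ we have $g\ge\tanh h$, so the mass there is at most $45\,\delta\cosh^2\omega_\eta/\tanh^2h$. Subtracting this from the total mass, which is at least $1-\delta$, proves the lemma. ∎

## Appendix B: Proof of Proposition 7

Let $A_x=N_{0|x}-N_{1|x}$, $B_0=Z$, $B_1=X$ and $s=1-1/\cosh g$. For $\eta=\pi/4$ we have $\delta=\delta_0+\delta_1$, where

$$\delta_0=\tfrac12(1-\langle A_0B_0\rangle),\qquad\delta_1=2(1-\langle A_1B_1\rangle).$$

Set

$$u_x=\sum_ir_i(A_x)_{ii}^2,\qquad v_x=\sum_{i\ne j}\sqrt{r_ir_j}\,|(A_x)_{ij}|^2.$$

By the hypothesis, every nonzero off-diagonal entry has $|\omega^{(m)}_{ij}|\ge g$ for some $m$. Equation (4) then gives $u_x+v_x\cosh g\le1$.

Write $\tilde B_x=U^\dagger B_xU$, which is a Hermitian contraction. We have

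$$\langle A_xB_x\rangle=\sum_{i,j}\sqrt{r_ir_j}\,(A_x)_{ij}(\tilde B_x)_{ij},\qquad\sum_{i,j}\sqrt{r_ir_j}\,|(\tilde B_x)_{ij}|^2\le\operatorname{tr}(\rho\tilde B_x^2)\le1.$$

By Cauchy–Schwarz, $\langle A_xB_x\rangle^2\le u_x+v_x\le1-s(1-u_x)$. Since $1-y^2\le2(1-y)$ for real $y$, this yields

$$1-u_0\le4\delta_0/s,\qquad1-u_1\le\delta_1/s.$$

Let $A_x^{\rm d}$ be the diagonal part of $A_x$. Then $\|(A_x-A^{\rm d}_x)\Phi\|^2=\|A_x\|_\rho^2-u_x\le1-u_x$. The two diagonal parts are commuting Hermitian contractions, so $\langle A_0^{\rm d}Z+A_1^{\rm d}X\rangle\le\sqrt2$. Therefore

$$2-2\delta\le\langle A_0Z+A_1X\rangle\le\sqrt2+2\sqrt{\delta_0/s}+\sqrt{\delta_1/s}\le\sqrt2+\sqrt{5\delta/s}.$$

If $\delta\le s/25$, this gives $2-\sqrt2\le2/25+1/\sqrt5$, which is false. ∎

## Appendix C: Proof of Theorem 11

All limits are taken along a sequence of wirings whose outputs converge to $\Sigma'$.

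Let $\tau=\operatorname{diag}(s_k)$. For a $d\times d$ matrix $G$, let $G^\flat=\tau^{1/2}G^T\tau^{-1/2}$ act on Bob's output. On the ideal state, $G$ on Alice's side and $G^\flat$ on Bob's side have the same effect. Also, $(GG')^\flat=G'^\flat G^\flat$.

Since $N_{a|x}^2\le N_{a|x}$,

$$\|(N_{a|x}-\Pi_{a|x}^\flat)\Phi\|^2\le\langle N_{a|x}\rangle-2\operatorname{Re}\langle N_{a|x}\Pi_{a|x}^\flat\rangle+\langle(\Pi_{a|x}^\flat)^\dagger\Pi_{a|x}^\flat\rangle .$$

The right side is a linear function of the output assemblage that vanishes at $\Sigma'$. It therefore tends to zero.

In a word in the $N_{a|x}$ acting on $\Phi$, we may thus replace the last letter by its counterpart on Bob's side and commute that counterpart to the left. By induction on word length, every fixed noncommutative polynomial $q$ satisfies

$$\|(q(N)-q(\Pi)^\flat)\Phi\|\to0,\qquad\|(q(N)^\dagger-(q(\Pi)^\dagger)^\flat)\Phi\|\to0. \tag{7}$$

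Write $F=\sum_\nu F_\nu$, where $F_\nu$ keeps the entries with $\nu_{kl}=\nu$. Then

$$F_\nu^\flat=e^\nu F_\nu^T,\qquad(F_\nu^\dagger)^\flat=e^{-\nu}(F_\nu^T)^\dagger.$$

By Burnside's theorem, the $\Pi_{a|x}$ generate the full matrix algebra. So $F_\nu=q_\nu(\Pi)$ for some polynomial $q_\nu$. Put $V_\nu=q_\nu(N)$ and $A=\sum_af(a)N_{a|x}$. Bob's marginal tends to $\tau$, so Eq. (7) and Lemma 15 give

$$\Big\|A-\sum_\nu V_\nu\Big\|_\rho\to0,\qquad\int\tanh^2(\omega-\nu)\,d\mu_{V_\nu}\to0,$$

$$\|V_\nu\|_\rho^2\to t_\nu:=\cosh\nu\sum_{k,l:\ \nu_{kl}=\nu}\sqrt{s_ks_l}\,|F_{kl}|^2 .$$

It follows that $\mu_A\big((\nu-h,\nu+h)\big)\to t_\nu$ for every sufficiently small $h>0$.

Choose finite numbers $0\le K_\nu<c(\nu)$. The sublevel sets of $c$ are finite, so for small $h$ we have $c>K_\nu$ throughout $(\nu-h,\nu+h)$. Equation (6) gives

$$\sum_\nu \frac{K_\nu t_\nu}{\cosh(|\nu|+h)}\le1.$$

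Letting $h\to0$ and then $K_\nu\to c(\nu)$ proves the stated inequality.

Taking $F=\Pi_{a|x}$ shows that $c(\nu_{kl})<\infty$ whenever $(\Pi_{a|x})_{kl}\ne0$. These pairs $(k,l)$ form a connected graph, since a proper component would span an invariant subspace. Frequencies add along paths, so every $\nu_{kl}$ is a finite sum of elements of $\Omega(\mathsf R)$. ∎

## Appendix D: The wirings of Theorem 12

Let $\tan\eta=\tan^k\theta$. Write $|z|$ for the Hamming weight of $z\in\{0,1\}^n$. Let $r_z$ be the probability of $z$ when the bits are independent and each equals $1$ with probability $\sin^2\theta$.

**Lemma 16.** Let $\pi$ be an involution of $\{0,1\}^n$ that changes the weight by $\pm k$ with probability at least $1-\epsilon$. Suppose Alice can measure the observable $A|z\rangle=|\pi z\rangle$ by adaptive single-qubit measurements. Then these measurements, together with $Z$, give a wiring whose output is within $\sqrt\epsilon$ of $\Sigma^\eta$.

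*Proof.* Let $G=\{z:|\pi z|=|z|+k\}$, which is disjoint from $\pi G$. Define an isometry $J$ by $J|\pi z\rangle=|1\rangle|z\rangle$ for $z\in G$, and $J|z\rangle=|0\rangle|z\rangle$ for $z\notin\pi G$.

Bob applies $J$ and keeps the first qubit. For $x'=0$, Alice measures every qubit in the $Z$ basis and outputs $1$ exactly when the result lies in $\pi G$. For $x'=1$, she measures $A$.

The part of $|\theta\rangle^{\otimes n}$ supported on $G\cup\pi G$ has squared norm at least $1-\epsilon$ and equals

$$\sum_{z\in G}\sqrt{r_z}\,\big(|z\rangle|z\rangle+\tan^k\theta\,|\pi z\rangle|\pi z\rangle\big).$$

Under $J\otimes J$, it becomes $|\eta\rangle$ tensored with an auxiliary vector. On this part, Alice's two observables act as $Z$ and $X$ on her first qubit. After normalisation it yields exactly $\Sigma^\eta$, and it lies within trace distance $\sqrt\epsilon$ of the full state. ∎

**The case $k=2$ with Pauli measurements.** Set $A_0=1$, and add one pair of qubits at a time:

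$$A_{\ell+1}=\big(|00\rangle\langle11|+|11\rangle\langle00|\big)\otimes\mathbb I+\big(|01\rangle\langle10|+|10\rangle\langle01|\big)\otimes A_\ell .$$

This involution flips successive pairs, up to and including the first pair of equal bits. Thus $A_\ell$ changes the weight by $\pm2$ unless all $\ell$ pairs are unequal, which has probability at most $2^{-\ell}$. Moreover,

$$A_{\ell+1}=X\otimes X\otimes\frac{\mathbb I+A_\ell}2-Y\otimes Y\otimes\frac{\mathbb I-A_\ell}2 .$$

Alice therefore measures $A_\ell$ first. On the new pair she measures $X\otimes X$ if the result was $+1$, and $-Y\otimes Y$ if it was $-1$. Each is measured one qubit at a time. Lemma 16 gives the error $2^{-\ell/2}$.

**General $k$.** Fix a depth $L$. For a binary word $u$, put $j(u)=1+\#_0(u)-\#_1(u)$, where $\#_b$ counts the letters equal to $b$. Grow a binary tree from the empty word $\emptyset$, declaring $u$ a leaf when $|j(u)|=k$ or $u$ has length $L$.

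Assign one qubit to each internal node, and take one further qubit labelled $*$. Set $B_u=\mathbb I$ at the leaves, and define

$$B_u=|1\rangle\langle0|_u\otimes B_{u0}+|0\rangle\langle1|_u\otimes B_{u1},\qquad
A=|1\rangle\langle0|_*\otimes B_\emptyset+|0\rangle\langle1|_*\otimes B_\emptyset^\dagger .$$

Each $B_u$ is a permutation matrix acting on the subtree at $u$, and $A$ is an involution.

The operator $A$ flips the bit $*$ and then the bits along one path of the tree. On arrival at $u$, the weight has changed by $j(u)$ if $z_*=0$, and by $-j(u)$ if $z_*=1$. Each step reads a fresh bit. The running change is therefore a random walk with steps $+1$ and $-1$, of probabilities $\cos^2\theta$ and $\sin^2\theta$, stopped at $\pm k$ or at the maximal depth.

Any $2k$ consecutive upward steps force the walk to stop at $k$. Since $\cos^2\theta\ge1/2$, it fails to reach $\pm k$ with probability at most

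$$\epsilon=(1-4^{-k})^{\lfloor L/(2k)\rfloor}.$$

It remains to measure $A$. Alice works from the leaves upwards, starting with eigenvalue $b_u=1$ at each leaf. The subtrees at $u0$ and $u1$ use disjoint qubits. Suppose she has measured them in eigenvectors of $B_{u0}$ and $B_{u1}$, with eigenvalues $b_{u0}$ and $b_{u1}$ of modulus one. She then measures qubit $u$ in an eigenbasis of the unitary

$$b_{u0}|1\rangle\langle0|+b_{u1}|0\rangle\langle1| .$$

The resulting product vector is an eigenvector of $B_u$, with eigenvalue $b_u=\pm\sqrt{b_{u0}b_{u1}}$. Finally, she measures $b_\emptyset|1\rangle\langle0|+\overline{b_\emptyset}\,|0\rangle\langle1|$ on the qubit $*$.

This procedure measures in an orthonormal eigenbasis of $A$, and the last outcome is the eigenvalue. For each $L$ it uses finitely many projective qubit measurements. Applying Lemma 16 and letting $L\to\infty$ completes the proof of Theorem 12. ∎
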